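\documentclass[11pt,letterpaper]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{topsep=2pt,itemsep=1pt,parsep=0pt}
\setlist[enumerate,1]{label=\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\lst}{\mathsf{lst}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\eg}{\mathsf{eg}}
\newcommand{\fl}{\mathsf{fill}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dd}{\mathsf{d}}

\title{Near-optimal bounds for the\\ Local Structure Theorem with finite index}
\author{Claude}
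\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Paul, Protopapas, Thilikos, and Wiederrecht proved a version of the Local Structure Theorem for Graph Minors in which the non-vortex cells carry one of $\ell$ colors, and every color that occurs is found in every branch set of a $(t\times t)$-grid minor. Their bounds are exponential in $t$ and doubly exponential in $\ell$. We show that this strengthening costs no additional apex vertices, about $6\ell t^2$ additional vortices, and, for a fixed excluded minor, $\ell t^2\cdot\mathsf{polylog}(\ell t)$ in the depth of the vortices and in the order of the wall. The dependence on the excluded minor is polynomial. We also prove lower bounds of order $\ell t^2$. Thus the number of vortices is optimal up to a constant factor and their depth is optimal up to a polylogarithmic factor. The order of the wall is optimal up to a polylogarithmic factor for the underlying coarsening theorem, once $\ell$ is at least logarithmic in $t$.
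\end{abstract}

\section{Introduction}

The \textsl{Local Structure Theorem} (LST) of Robertson and Seymour \cite{RS16} describes a graph with an excluded minor as seen from one large wall. After a few apex vertices are deleted, the graph falls into cells arranged on a surface. Most cells attach to at most three vertices. The few exceptions, called vortices, have bounded depth. Kawarabayashi, Thomas, and Wollan \cite{KTW} made the bounds explicit, and Gorsky, Seweryn, and Wiederrecht \cite{GSW} made them polynomial. We use their result in the form given in the introduction of \cite{PPTW}. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{proposition}[\cite{GSW}]\label{prop:lst}
There is a polynomial $\lst$ such that, for every $r\ge 3$, every $k$-vertex graph $H$, and every graph $G$ with a wall $W$ of order at least $\lst(k)\cdot r$, one of the following holds.
\begin{enumerate}
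\item $G$ has a model of $H$ controlled by $\Tcal_W$.
\item There are a surface $\Sigma$ in which $H$ does not embed, a set $A$ of at most $\lst(k)$ vertices, and a $\Sigma$-decomposition of $G-A$ of breadth at most $k^2/2$ and depth at most $\lst(k)$ in which an $r$-subwall of $W$ is grounded.
\end{enumerate}
\end{proposition}

\paragraph{Finite index.}
A \emph{boundaried index} of capacity $\ell$ assigns a number in $[\ell]$ to each subgraph with at most three boundary vertices. In particular, it colors the simple (that is, non-vortex) cells of a decomposition $\delta$. A model of the $(t\times t)$-grid \emph{represents} a coloring of the simple cells in $\delta$ if it is a model in the union of the simple cells and, for every color of a simple cell, every branch set contains all vertices of some simple cell of that color.

Paul, Protopapas, Thilikos, and Wiederrecht \cite{PPTW} proved that the decomposition in the LST can be chosen so that such a model exists. Their theorem has breadth $k^2+t^2\cdot 2^{\Ocal(\ell)}$. It bounds the apex set and the depth by
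\[
f=2^{(k^2+t^2)\cdot\log t\cdot 2^{\Ocal(\ell)}},
\]
and it needs a wall of order $((r+f)k)^{2^{\Ocal(\ell)}}$. They left polynomial bounds as future work. The theorem underlies the structure theory of colorful minors \cite{PTW}, which inherits its doubly exponential dependence on the number of colors.

Two special cases have since been made polynomial. Gorsky, Seweryn, and Wiederrecht \cite{GSWhom} homogenize a flat wall for $\ell$ colors, obtaining a $t$-wall from a wall of order $\Ocal(\ell^4t^6)$. This says nothing about the cells outside the resulting wall. Gorsky, Protopapas, and Wiederrecht \cite{GPW} prove a local structure theorem for a single annotated vertex set, with $\Ocal(k^2+t^2)$ vortices and polynomial bounds on the other parameters.

\paragraph{Our results.}
We determine the price of the index up to a polylogarithmic factor. Logarithms are binary, and throughout
\[
\varphi:=\min\{t^2,\ \log^{11}(\ell t)\}.
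\]

\begin{theorem}\label{thm:main}
Let $\iota$ be a boundaried index of capacity at most $\ell$, let $r\ge1$ and $t\ge3$, let $H$ be a $k$-vertex graph, and let $G$ be a graph with a wall $W$ of order at least $\poly(k)\cdot(r+\ell t^2\varphi)$. Then one of the following holds.
\begin{enumerate}
\item $G$ has a model of $H$ controlled by $\Tcal_W$.
\item There are a surface $\Sigma$ in which $H$ does not embed, a set $A$ of at most $\lst(k)$ vertices, and a $\Sigma$-decomposition $\delta$ of $G-A$ with
\[
\text{breadth at most }k^2+6\ell t^2\qquad\text{and}\qquad\text{depth }\ \Ocal\big(k^4\,\lst(k)+k^8\ell t^2\varphi\big)
\]
in which an $(r+t)$-subwall $W'$ of $W$ is grounded. Moreover, a model of the $(t\times t)$-grid that is controlled by $\Tcal_{W'}$ represents $\iota$ in $\delta$.
\end{enumerate}
\end{theorem}

The size of the apex set does not depend on $t$ or $\ell$. This is because Theorem~\ref{thm:main} follows from a statement about an arbitrary decomposition, in which no vertex is deleted and the surface does not change. The word ``linked'' refers to a mild normalization of the cells (Observation~\ref{obs:linked}).

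\begin{theorem}[Coarsening theorem]\label{thm:coarsen}
There is a constant $c$ with the following property. Let $\Sigma$ have Euler genus $g$, let $\delta$ be a linked $\Sigma$-decomposition of a graph $G$ of breadth $b$ and depth $p$, and let $\chi$ color its simple cells with at most $\ell$ colors. Let $r\ge 1$ and $t\ge3$, and let $W$ be a grounded wall of order at least
\[
c\big((g+1)(r+b)+(g+1)^4\ell t^2\varphi\big).
\]
Then $\delta$ has a coarsening $\delta'$ of breadth at most $b+g+6\ell t^2$ and depth at most
\[
c\big((g+1)\,b\,(p+1)+(g+1)^4\ell t^2\varphi\big)
\]
in which an $(r+t)$-subwall $W'$ of $W$ is grounded, and in which $\chi$ is represented by a model of the $(t\times t)$-grid controlled by $\Tcal_{W'}$.
\end{theorem}

\paragraph{Optimality.}
The term $\ell t^2$ is needed in all three places.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item Fix $t\ge3$ and $\ell\ge5$. Suppose that Theorem~\ref{thm:main} holds for $H=K_5$ and all $r$, with some bound on the order of $W$ and with bounds $a$, $z$, $p$, independent of $r$, on $|A|$, the breadth, and the depth. Then
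\[
a+z\ge(\ell-1)(t^2-1)\qquad\text{and}\qquad a+2p+1\ge(\ell-4)(t^2-1).
\]
\item There is a constant $c$ such that, for $t\ge20$ and $\ell\ge c\log t$, some linked vortex-free decomposition in the sphere has a grounded wall of order at least $\ell t^2/c$ and a coloring with at most $\ell$ colors that no model of the $(t\times t)$-grid represents in any coarsening.
\end{enumerate}
\end{theorem}

\paragraph{Brief outline.}
We do not homogenize a wall, and we do not split vortices. We work with a metric on the cells (Section~\ref{sec:metric}), which is a variant of the tangle metric of Robertson and Seymour \cite{RS11}. Either some set $\Rcal$ of colors can be covered by $\Ocal(|\Rcal|t^2)$ balls of small total radius, or each color has $2t^2$ cells that are well spread. In the first case we cut out the balls and repeat (Section~\ref{sec:coarsen}). The cost is then shared among the colors that disappear. In the second case, a random construction arranges most of the spread cells in a hierarchy of nested clusters (Section~\ref{sec:represent}).

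The main step is to lead $t^2$ disjoint cycles through this hierarchy (Section~\ref{sec:thread}). The connectivity needed at each level is proportional to the number of cycles and independent of the number of clusters. For this we combine the reduction lemma of Hind and Oellermann \cite{HO}, which was used for packing Steiner trees in planar graphs in \cite{CK}, with the thin tree construction of Oveis Gharan and Saberi \cite{OS}. The lower bounds are proved in Section~\ref{sec:lower}.

\paragraph{Future work.}
We do not know whether $\varphi$ can be replaced by a constant, or whether the factor $6$ can be replaced by $1$ while the other bounds are kept. Our lower bound on the wall applies to Theorem~\ref{thm:coarsen} only, and only for $\ell\ge c\log t$. We make no algorithmic claims, and we do not construct the walloids that \cite{PPTW} provides in addition to the grid.

\section{Preliminaries}\label{sec:prelim}

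All constants in $\Ocal$-terms are absolute. We write $n:=t^2$.

\paragraph{Walls and tangles.}
Walls, their rows, columns, bricks, perimeters, and subwalls are as in \cite{PPTW}. We consider walls up to homeomorphism. A subwall may use non-consecutive rows and columns. The tangle $\Tcal_W$ of a wall $W$ of order $w$ consists of the separations $(A,B)$ of order less than $w$ for which $B\setminus A$ contains a row and a column. It \emph{controls} a model of $H$ if no member of order less than $|V(H)|$ has a branch set in $A\setminus B$. It controls a model of the $(t\times t)$-grid if no member of order less than $t$ has all branch sets of a row or column in $A\setminus B$.

\paragraph{$\Sigma$-decompositions.}
A \emph{$\Sigma$-decomposition} $\delta$ of $G$ draws some vertices of $G$, the \emph{nodes}, as points of a closed surface $\Sigma$. It also specifies closed disks, the \emph{cells}, which meet each other only in nodes and contain nodes only on their boundaries. A cell $c$ with node set $\tilde c$ holds a subgraph $\sigma(c)$ that contains $\tilde c$ and no other node. Every edge and every non-node vertex of $G$ is held by exactly one cell.

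A cell is \emph{simple} if $|\tilde c|\le3$ and a \emph{vortex} otherwise. A \emph{segment} of a vortex is a set of nodes that are consecutive on its boundary. The \emph{depth} of $\delta$ is the largest number of disjoint paths in one vortex from a segment to the remaining nodes. The \emph{breadth} is the number of vortices. A wall is \emph{grounded} if it has no edge in a vortex and none of its cycles lies in a single cell. A $\Sigma$-decomposition $\delta'$ is a \emph{coarsening} of $\delta$ if every simple cell of $\delta'$ is a simple cell of $\delta$.

We call $\delta$ \emph{linked} if, for each simple cell $c$, the graph $\sigma(c)$ is connected and joins any two nodes of $c$ by a path that contains no third node.

\begin{observation}\label{obs:linked}
Every decomposition can be made linked without changing its vortices, and so that grounded walls remain grounded.
\end{observation}
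\begin{proof}
Give each component of a simple cell that contains no node a cell of its own. If a simple cell $c$ has a $\tilde c$-bridge attached to three nodes, keep it. Otherwise every $\tilde c$-bridge has at most two attachments, and the bridges can be drawn in separate disks within $c$.
\end{proof}

\paragraph{The skeleton.}
The \emph{skeleton} of $\delta$ is the bipartite incidence graph of nodes and cells. It is embedded in $\Sigma$. Let $W$ be a grounded wall. The edges of $W$ in a cell form a forest whose leaves are nodes, and hence a single tree. Replace this tree by the star that joins the cell to those nodes of the tree at which $W$ leaves the cell. The result is a wall $\widehat W$ in the skeleton that is homeomorphic to $W$. A subwall of $W$ has edges only in cells that lie on the corresponding subwall of $\widehat W$.

An embedded wall is \emph{flat} if each of its bricks bounds an open disk disjoint from the wall. Subwalls of flat walls are flat.

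\begin{lemma}\label{lem:flat}
In a surface of Euler genus $g$, every wall of order at least $(g+1)(\omega+10)$ has a flat subwall of order $\omega$.
\end{lemma}
\begin{proof}
We use \cite[Lemma B.6]{Diestel}. It states that, if the complement of $q$ disjoint circles has a component $D$ whose closure meets all of them, and no circle bounds a disk disjoint from $D$, then $q\le g$. Take $g+1$ subwalls of order $\omega$ with consecutive rows and columns, at least three rows away from each other and from the perimeter. If none is flat, pick an offending brick in each. The rest of the wall is connected and adjacent to all these bricks, which gives a contradiction.
\end{proof}

\paragraph{Embedded graphs.}
Let $S$ be a connected graph embedded in $\Sigma$. Capping the boundary components of a thin neighborhood of $S$ with disks gives a surface $\Sigma_S$. Its Euler genus $\eg(S)$ is at most that of $\Sigma$. Unless we say otherwise, the \emph{faces} of $S$ are its faces in $\Sigma_S$, and we identify them with their boundary walks. A \emph{corner} is the angle between two consecutive edges at a vertex. For these notions see \cite{MT}.

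\paragraph{Three tools.}

\begin{proposition}[Hind and Oellermann \cite{HO}; see \cite{CK}]\label{prop:HO}
Let $P$ be an independent set in a graph, and suppose that no set of fewer than $m$ vertices outside $P$ separates two vertices of $P$. Then each edge with no end in $P$ can be either deleted or contracted so that this remains true.
\end{proposition}

\begin{proposition}[Haxell \cite{Haxell}; see {\cite[Theorem 2]{GH}}]\label{prop:haxell}
If a graph whose vertices are partitioned into classes has no independent set meeting every class, then there are a non-empty set $\Rcal$ of classes and a set $D$ of at most $2(|\Rcal|-1)$ vertices such that every vertex in a class of $\Rcal$ has a neighbor in $D$.
\end{proposition}

The last tool is the Chernoff bound combined with H\"older's inequality, as in \cite{Janson}.

\begin{proposition}\label{prop:janson}
Let $\xi$ be a sum of $0$-$1$ random variables that can be split into at most $\Delta$ families, each of them mutually independent. Then $\Pr[\xi\le(1-\varepsilon)\mathbb E\xi]\le\exp(-\varepsilon^2\,\mathbb E\xi/2\Delta)$ for $0<\varepsilon<1$.
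\end{proposition}

\section{A metric around the wall}\label{sec:metric}

In Sections~\ref{sec:metric}--\ref{sec:coarsen} we fix a skeleton embedded in a surface of Euler genus $g$, a flat wall $W_0$ of order $\omega$ in it, and an integer $\theta$ such that $\omega/\theta$ exceeds a large constant. The letter $S$ denotes a connected subgraph of the skeleton that contains a subwall of $W_0$ of order at least $0.9\,\omega$.

\subsection{Filled balls}

Let $\dist(x,y)$ be the least number of steps from $x$ to $y$, where a step joins two vertices on a common face of $S$. Let $N(X,\rho)$ be the set of vertices within $\rho$ steps of $X$. It is connected in $S$ if $X$ is. A connected set $X$ has \emph{span} at most $\rho$ if any two of its vertices are joined by at most $\rho$ steps, each along an edge of $S[X]$ or across a face all of whose vertices lie in $X$. For example, $N(z,\rho)$ has span at most $2\rho$.

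\begin{lemma}\label{lem:span}
Let $X\subseteq V(S)$ have span at most $\rho$ or size at most $\rho$. Every subwall $W$ of $W_0$ in $S$ has a subwall that avoids $X$ and whose order is smaller by $\Ocal(\rho+1)$.
\end{lemma}
\begin{proof}
This is clear if $|X|\le\rho$. Otherwise any two vertices of $X\cap V(W)$ are joined by a curve in $\Sigma$ that meets $W$ in at most $\rho+1$ vertices and nowhere else. Since $W$ is flat, consecutive ones lie on a common brick or both lie on the perimeter. So either all of $X\cap V(W)$ is within $\Ocal(\rho+1)$ bricks of the perimeter, or all of it is within $\Ocal(\rho+1)$ bricks of one vertex. Discard the rows and columns concerned.
\end{proof}

A vertex set is \emph{big} if it contains a subwall of $W_0$ of order greater than $2\omega/3$. Any two big sets intersect. If $S-X$ has a big component, it is therefore unique, and we denote its complement by $\fl(X)$. By Lemma~\ref{lem:span}, this applies to all sets of size or span $\Ocal(\theta)$ and to their subsets. The operator $\fl$ is monotone and idempotent, and it preserves connectivity. It has two further properties.
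\begin{itemize}
\item[(F1)] The fills of two disjoint connected sets are nested or disjoint.
\item[(F2)] $N(\fl(X),i)\subseteq\fl(X)\cup N(X,i)\subseteq\fl(N(X,i))$.
\end{itemize}
For (F1), note that $X'$ lies either in $\fl(X)$ or in the big component of $S-X$. In the first case $\fl(X')\subseteq\fl(X)$. If neither set lies in the fill of the other, then $\fl(X)$ is connected and avoids $X'$, so it lies in the big component of $S-X'$. Property (F2) holds because a face with vertices both inside and outside $\fl(X)$ has a vertex in $X$.

For integers $0\le\rho\le\theta$, the \emph{filled ball} of radius $\rho$ at $z$ is $F(z,\rho):=\fl(N(z,\rho))$. Let $\dd(x,y)$ be the least radius of a filled ball containing $x$ and $y$, and let it be $\theta$ if there is none. Put $B(x,\rho):=\{y\mid\dd(x,y)\le\rho\}$. Diameters refer to $\dd$.

\begin{lemma}\label{lem:metric}
The function $\dd$ is a pseudometric with $\dd\le\dist$. If $3\rho\le\theta$, then $B(x,\rho)$ is connected and lies in a filled ball of radius $3\rho$.
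\end{lemma}
\begin{proof}
Suppose that $F(z,\rho)$ and $F(z',\rho')$ intersect and that $\rho+\rho'\le\theta$. If $\dist(z,z')>\rho+\rho'$, they are nested by (F1). Otherwise some $z''$ has $\dist(z'',z)\le\rho'$ and $\dist(z'',z')\le\rho$, and both lie in $F(z'',\rho+\rho')$. This gives the triangle inequality.

The set $B(x,\rho)$ is the union of the filled balls of radius $\rho$ that contain $x$, so it is connected. Let $F(z,\rho)$ be an inclusion-maximal one among them. Any other one, say $F(z',\rho)$, is contained in it or has $\dist(z,z')\le2\rho$. Hence all of them lie in $F(z,3\rho)$.
\end{proof}

\subsection{Clusters and their meshes}

We call $S$ \emph{tame} if it contains no vortex and if, for every $z$, the component of $\Sigma_S\setminus(S-F(z,\theta))$ that contains $z$ is an open disk. This disk then contains all of $F(z,\theta)$. Until the end of Section~\ref{sec:represent} we assume that $S$ is tame.

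\begin{lemma}\label{lem:separator}
If $|Z|<s<\theta$, then the big component of $S-Z$ meets $B(x,s)$ for every vertex $x$.
\end{lemma}
\begin{proof}
Let $K$ be the big component. We may assume that $x$ lies in a component $L$ of $S-K$. The edges leaving $L$ form a minimal edge cut, and each of them joins $Z$ to $K$. Their duals contain a cycle $O$. Consecutive edges crossed by $O$ lie on a common face, so their ends in $Z$ are fewer than $s$ steps from one of these ends, say $z$. By tameness $O$ lies in a disk, so it separates $\Sigma_S$. Thus $O$ crosses a non-empty edge cut, which by minimality consists of all edges leaving $L$. So $N(z,s)$ contains both ends of all these edges. The big component of $S-N(z,s)$ meets $K$, and therefore avoids $L$. Hence $F(z,s)$ contains $x$ and a vertex of $K$.
\end{proof}

A \emph{mesh} is drawn in a closed annulus. It consists of disjoint concentric cycles $C_1,\dots,C_a$, of which $C_1$ and $C_a$ bound the annulus, and disjoint $C_1$--$C_a$ paths called \emph{spokes}. Each spoke meets each cycle in a single subpath. Spokes are numbered in cyclic order. When routing in a mesh we treat these subpaths as single vertices.

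A \emph{cluster of scale $s$} is a connected set $X=\fl(X)$ that contains some $B(y,s)$ and whose \emph{territory} $X^+:=\fl(N(X,s))$ lies in a filled ball. Here $2\le s<\theta$.

\begin{lemma}\label{lem:mesh}
Every cluster $X$ of scale $s$ has a mesh with $s$ cycles and $s$ spokes with the following properties. Each cycle bounds a closed disk that has $X$ in its interior and contains no vertex outside $X^+$. If $|Z|<s$, then each cycle that avoids $Z$ lies in the big component of $S-Z$.
\end{lemma}
\begin{proof}
Let $X^+\subseteq F(z,\theta)$, and collapse everything outside the disk given by tameness to a point. Put $X_i:=\fl(N(X,i))$. In the resulting plane graph, $X_{i-1}$ and the complement of $X_i$ are connected, and by (F2) they share no face. So a cycle $C_i$ in $X_i\setminus X_{i-1}$ separates them.

If $|Z|<s$, the big component of $S-Z$ meets $X$ by Lemma~\ref{lem:separator}, and it meets the big set $V(S)\setminus X^+$. So it meets every cycle that separates these two sets. This gives the last assertion. By Menger's theorem it also gives $s$ disjoint $C_1$--$C_s$ paths.

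The remaining argument is standard (compare \cite{RST}). Keeping $C_1$ and $C_s$, choose the other cycles and the paths so that their union has as few edges as possible. No path leaves a cycle and returns to it without meeting another cycle. Otherwise we could reroute the cycle along the path, and the abandoned arc would contain an edge that is on no path. Suppose that a path visits $C_{i+1}$, $C_i$, $C_{i+1}$ in succession, and take $i$ maximum. This detour and an arc of $C_{i+1}$ bound a disk between $C_i$ and $C_{i+1}$. Another path meeting the arc could not enter the disk, so it would make such a detour with a larger $i$. We can therefore replace the detour by the arc and save an edge. This contradiction shows that we have a mesh.
\end{proof}

\section{Threading cycles through clusters}\label{sec:thread}

Let $\kappa:=500(g+1)^2$.

\subsection{The threading lemma}

In the next lemma the cycles of each mesh separate the surface. They may be numbered from either end. The \emph{back} of a mesh is the open side of $C_1$ that does not contain the mesh.

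\begin{lemma}[Threading lemma]\label{lem:thread}
Let $w\ge 1$ and $m=\kappa w$. Consider at least two meshes in $S$, each with $m$ spokes and $2m$ cycles, such that the unions of their annuli with their backs are pairwise disjoint. Suppose that, whenever $|Z|<m$, all their cycles that avoid $Z$ lie in one component of $S-Z$.

Then $S$ has a linkage whose ends are the ends on $C_1$ of the spokes $1,\dots,2w$ of all the meshes, which otherwise avoids the cycles $C_1$ and the backs, and which has the following property. If we add to each mesh new edges $e_1,\dots,e_w$, where $e_j$ joins the ends of the spokes $j$ and $2w+1-j$, then we obtain $w$ disjoint cycles, and the $j$-th of them contains the edge $e_j$ of every mesh.
\end{lemma}
\begin{proof}
\textbf{Step 1: A bipartite minor.}
In each mesh, replace $C_m$ and everything behind it by a new vertex, called a \emph{terminal}, which is attached to the remainders of the $m$ spokes. The new graph is embedded in a surface of Euler genus at most $g$.

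Let $Z$ be a set of fewer than $m$ non-terminals. In each mesh, $Z$ misses a spoke and one of the cycles $C_{m+1},\dots,C_{2m}$. These cycles lie in one component of $S-Z$, and they stay connected to each other when everything behind them is deleted. So $Z$ does not separate two terminals.

By Proposition~\ref{prop:HO} we may delete and contract edges between non-terminals until none is left, while keeping this property. We also remove parallel edges and non-terminals of degree at most one. Call the resulting embedded bipartite graph $J$. Each of its edges lies on a spoke.

Draw a graph $J^*$ in $\Sigma_J$ by placing a vertex in each face of $J$ and joining it to each corner of this face at a non-terminal. Each face of $J^*$ is a disk containing exactly one terminal. Suppose that a cycle of $J^*$ contains fewer than $m/(2g+2)$ non-terminals. It cannot separate $\Sigma_J$, since it would then separate two terminals. Delete its non-terminals from $J$ and redefine $J^*$. This lowers $\eg(J)$. It happens at most $g$ times and removes fewer than $m/2$ vertices in total, so the argument remains valid throughout. Afterwards $J^*$ has girth at least $m/(g+1)=500(g+1)w$.

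\smallskip
\textbf{Step 2: A thin tree.}
This step follows \cite{OS}. A multigraph of minimum degree three and Euler genus at most $g$ has a cycle with at most $12(g+1)$ edges. Indeed, if all cycles are longer than $12$, then Euler's formula allows at most $6g$ edges in each component. So, if a subgraph of $J^*$ has a non-empty $2$-core, then this $2$-core contains a path with $41w$ edges whose inner vertices have degree two in it. Starting from $J^*$, we repeatedly mark and delete the middle edge of such a path, until a forest remains.

Any two marked edges are at distance at least $20w$ in $J^*$. To see this, take a shortest path between two marked edges $e$ and $e'$, where $e$ was marked first. It has no marked edge, so it lay in the $2$-core when $e$ was marked. If it were shorter than $20w$, then $e'$ would lie on the path chosen for $e$. But all edges of that path left the $2$-core when $e$ was deleted.

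Regard a marked edge as joining the terminals in the two faces beside it. A forest does not separate a surface, so the marked edges contain a spanning tree $T$ on the terminals. An edge $e\in T$ joins a face $f_e$ of $J$ to a non-terminal $v$. We call the two corners of $f_e$ that precede and follow this corner at $v$ the \emph{special corners} of $e$. They lie at the two terminals joined by $e$.

\smallskip
\textbf{Step 3: Nested disks.}
In $\Sigma_J$, enlarge each terminal to a disk bounded by $C_m$, and draw in it the cycles $C_1,\dots,C_m$ with their spokes. This turns $J$ into an embedded graph $J^+$ that is a minor of $S$. For $e\in T$ and $j\le3w$, let $E_j(e)$ be the union of the closed faces of $J$ at distance at most $2j-2$ from $f_e$ in $J^*$, with the interiors of the terminal disks removed.

The balls of radius $6w$ around the vertices $f_e$ induce disjoint trees in $J^*$. Hence the sets $E_j(e)$, $e\in T$, are disjoint closed disks. Indeed, $E_{j+1}(e)$ arises from $E_j(e)$ by gluing on, at each non-terminal of its boundary, the fan of the remaining faces around that non-terminal. The set $E_j(e)$ meets the cycles $C_m$ in disjoint arcs that end on spokes. It contains no entire cycle $C_m$, since the faces around a terminal lie on a non-backtracking closed walk of $J^*$. When $j$ increases by one, each arc grows by at least one spoke at both ends. An arc is \emph{special} if it contains a special corner of $e$.

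Let $a:=2w+1$. For $j\in[w]$, let $D_j$ be the union of
\begin{itemize}
\item the disks bounded by the cycles $C_{a+j}$ of all terminals,
\item the disks $E_j(e)$ for $e\in T$, and
\item for each arc of each $E_j(e)$, the rectangle that lies behind this arc between its two end spokes and extends from $C_m$ to $C_{a+j}$ if the arc is special, and to $C_{m-j}$ otherwise.
\end{itemize}
These disks are glued along boundary arcs in the pattern of the tree $T$, so $D_j$ is a disk. Moreover, $D_j$ lies in the interior of $D_{j+1}$. The boundaries of $D_1,\dots,D_w$ are thus disjoint cycles of $J^+$.

\smallskip
\textbf{Step 4: Opening the cycles.}
Fix a terminal and an edge $e\in T$ at it. The special arc of $E_{3w}(e)$ at this terminal contains $2w$ consecutive spokes that miss the special arc of $E_w(e)$. They also miss the special arcs of all other edges of $T$. So the boundary of $D_j$ crosses all these spokes along $C_{a+j}$. Remove its part between the $j$-th and the $(2w+1-j)$-th of them, and continue along these two spokes to $C_a$. Finally, use the $2w$ cycles $C_2,\dots,C_a$ to shift the $2w$ ends, in order, to the spokes $1,\dots,2w$. Doing this at every terminal and undoing the contractions gives the linkage.
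\end{proof}

\subsection{Hierarchies}

Let $n_0>n_1>\dots>n_{h+1}=1$ be integers, each divisible by the next, with $n_0\ge n$. A \emph{slot of level $j$} is one of the consecutive intervals of length $n_j$ that partition $[n_0]$. Put $s_j:=6\kappa n_{j-1}$.

A \emph{hierarchy} consists, for each level $j\in[h+1]$, of a family of clusters of scale $s_j$ with pairwise disjoint territories. Each cluster is assigned a slot of its level. We require the following.
\begin{itemize}
\item Each cluster $X$ of level $j\ge2$ has a \emph{parent} of level $j-1$ that contains $X^+$ and whose slot contains the slot of $X$.
\item Each cluster of level at most $h$ has a child.
\item Each slot of level $h+1$ is assigned to some cluster.
\end{itemize}
The clusters of level $h+1$ are the \emph{leaves}. The only element in the slot of a leaf is its \emph{value}.

A grid model in $S$ is \emph{anchored} if, whenever $|Z|<t$, every branch set contains a node of the big component of $S-Z$.

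\begin{lemma}\label{lem:hierarchy}
Given a hierarchy, $S$ has an anchored model of the $(t\times t)$-grid with branch sets $\mu_1,\dots,\mu_n$ such that $\mu_i$ contains every leaf of value $i$.
\end{lemma}
\begin{proof}
Take the mesh of Lemma~\ref{lem:mesh} for each cluster. At level $j$ it has $6m_j$ cycles and spokes, where $m_j:=\kappa n_{j-1}$. Its \emph{outer part} consists of the outermost $2m_j$ cycles and the spokes $1,\dots,m_j$, with the inside as its back. The next $2m_j$ cycles are its \emph{middle cycles}. In a family of paths, a path \emph{carries} a leaf if it is the only one that meets the closed disk bounded by the innermost cycle of the mesh of that leaf.

\begin{claim}
Let $X$ be a cluster of level $j$, and let $w:=n_{j-1}$. There are $w$ disjoint paths through the back of the outer part of $X$ with the following properties. The $i$-th path joins the spokes $i$ and $2w+1-i$, and it crosses the outermost $m_j$ middle cycles along these spokes. It carries each leaf descending from $X$ whose value is the $i$-th element of the level-$(j-1)$ slot containing the slot of $X$.
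\end{claim}

We prove the claim by induction from the leaves upwards. Let $w':=n_j$, and let the slot of $X$ occupy the positions $a+1,\dots,a+w'$. Count the innermost $m_j$ middle cycles from the outside. For $i\le a$, join the spokes $i$ and $2w+1-i$ along the $i$-th of these cycles, going around the side that avoids the spoke $w$. For $i>a+w'$, join them along the $(w+1-i)$-th cycle, going across the spokes between them. The remaining $2w'$ spokes pass freely through the middle cycles.

If $X$ is a leaf, then $w'=1$, and we join the two remaining spokes along the innermost cycle. Otherwise, define the \emph{inner part} of $X$ as follows. It has the innermost $2m_{j+1}$ cycles, and the outside is its back. Its first $2w'$ spokes are the remaining ones, and its other $m_{j+1}-2w'$ spokes have indices above $2w$. Apply Lemma~\ref{lem:thread}, with $w'$ in place of $w$, to this inner part and the outer parts of the children of $X$. Its hypotheses follow from Lemma~\ref{lem:mesh}. At each child, replace the new edges by the paths given by induction. At $X$, omit the new edges. We obtain $w'$ paths, the $i$-th of which joins the spokes $a+i$ and $2w+1-a-i$. This proves the claim.

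There are at least two clusters of level $1$. Apply Lemma~\ref{lem:thread} to their outer parts with $w=n_0$, and insert the paths of the claim. This gives disjoint cycles $R_1,\dots,R_{n_0}$ such that $R_i$ carries all leaves of value $i$. Keep the first $n$ of them, and add to $R_i$ all vertices in the disks of the leaves it carries.

It remains to fold these sets into a grid, in the spirit of \cite[Section 8]{PPTW}. Fix a cluster of level $1$. Its spokes $1,\dots,n$ and its outermost $3t+1$ middle cycles form a grid, which $R_i$ meets exactly along the spoke $i$. Number the vertices of the $(t\times t)$-grid row by row, in alternating directions. Its edges are then the pairs $\{i,i+1\}$ and the pairs $\{at+1-i,\,at+i\}$ with $a\in[t-1]$ and $i\in[t]$.

Use one of the $3t+1$ cycles to make $R_i$ adjacent to $R_{i+1}$ for all $i$. Cut each $R_i$ open across $2t$ further consecutive cycles, so that it has one end on each side of them. For odd $a$, extend the ends of $R_{at+1-i}$ and $R_{at+i}$ on the first side to the $i$-th cycle from that side, and make them adjacent along it. For even $a$, do the same on the second side. On each side the pairs are nested or disjoint, so these connections do not intersect. This yields the model.

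The last $t$ cycles meet every branch set. If $|Z|<t$, one of them avoids $Z$ and so lies in the big component of $S-Z$. Cells have degree at most three, so a spoke that crosses this cycle shares a node with it. Hence the model is anchored.
\end{proof}

\section{Representing or covering the colors}\label{sec:represent}

We fix the following parameters:
\[
\Lambda:=\lceil\log(2\ell n)\rceil,\quad \varepsilon:=\frac1{20\Lambda},\quad L:=20\Lambda^2,\quad M:=60\Lambda^2,\quad Q:=3(M+1)(2L+3),
\]
\[
n^*:=10^4\Lambda^3,\qquad \lambda:=6\kappa\cdot\min\{9n,\ Q^2n^*\},\qquad \theta:=12\lambda n.
\]
Note that $\lambda=\Ocal((g+1)^2\varphi)$. Let at most $\ell$ colors be given, each with a \emph{class} $V_\alpha\subseteq V(S)$.

\subsection{Finding spread sets}

A set $Y$ is \emph{spread} if every non-empty $Y'\subseteq Y$ has diameter at least $\lambda(|Y'|-1)$. Thus $B(x,\rho)$ contains at most $1+2\rho/\lambda$ vertices of a spread set.

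\begin{lemma}\label{lem:spread}
One of the following holds.
\begin{enumerate}
\item There are spread sets $Y_\alpha\subseteq V_\alpha$ of size $2n$, one for each color, that are pairwise at distance at least $\lambda$.
\item For some non-empty set $\Rcal$ of colors, $\bigcup_{\alpha\in\Rcal}V_\alpha$ is covered by fewer than $6n|\Rcal|$ filled balls whose radii are at least $8$ and sum to at most $24\lambda n|\Rcal|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first use a Vitali-type argument. Suppose that a set $V$ has no spread subset of size $2n$, and let $Y$ be a maximal spread subset. For each $x\in V$ there is a non-empty $Y_x\subseteq Y$ such that $Y_x\cup\{x\}$ has diameter less than $\lambda|Y_x|$. (For $x\in Y$, take $Y_x=\{x\}$.) Select pairwise disjoint sets $Y_x$ greedily, in order of decreasing size. Every $Y_x$ meets a selected $Y_{x'}$ that is at least as large, and then $\dd(x,x')\le2\lambda|Y_{x'}|$. So $V$ is covered by fewer than $2n$ sets $B(x',\rho)$ whose radii sum to at most $4\lambda n$.

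Now form a graph whose vertices are the pairs $(\alpha,Y)$, where $Y\subseteq V_\alpha$ is spread and has size $2n$. Two pairs are adjacent if their colors differ and their sets are at distance less than $\lambda$. If i) fails, Proposition~\ref{prop:haxell} gives a set $\Rcal$ of colors and at most $2(|\Rcal|-1)$ dominating pairs. Take $B(y,\lambda)$ for each of the at most $4n|\Rcal|$ vertices $y$ in these pairs. For $\alpha\in\Rcal$, the uncovered part of $V_\alpha$ has no spread subset of size $2n$, so the first paragraph applies to it. Altogether we use fewer than $6n|\Rcal|$ sets, with radii summing to at most $8\lambda n|\Rcal|$. Lemma~\ref{lem:metric} now gives ii).
\end{proof}

\subsection{From spread sets to a hierarchy}

\begin{lemma}\label{lem:random}
In outcome i) of Lemma~\ref{lem:spread}, there is a hierarchy such that, for every color $\alpha$ and every $i\in[n_0]$, some leaf of value $i$ contains a vertex of $Y_\alpha$ together with its neighbors.
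\end{lemma}
\begin{proof}
We call the vertices of the sets $Y_\alpha$ \emph{roots}. There are at most $2^\Lambda$ of them. If $\lambda=54\kappa n$, let $h:=0$. Otherwise let $h\ge 1$ be maximum with $n/Q^h\ge n^*$. Put $n_h:=\lceil n/Q^h\rceil$ and $n_j:=Q^{h-j}n_h$ for $0\le j<h$. Then $h\le\Lambda$ and $n\le n_0\le1.1n$. Moreover, $s_{j}=Qs_{j+1}$ for $j\in[h]$, and $8s_{h+1}<\lambda$.

We construct the levels $1,\dots,h$ in turn, discarding some roots on the way. After level $j$, every remaining root $y$ will lie in a cluster of level $j$ that contains $B(y,s_j)$, and it will have the slot of that cluster. For every color and every slot of level $j$, at least
\begin{equation}\label{eq:count}
2n(1-5\varepsilon)^j/Q^j\ \ge\ 1.5\,n/Q^j\ \ge\ n_j
\end{equation}
roots of that color will have that slot. Initially all roots have the slot $[n_0]$. To construct level $j$, write $s:=s_j$ and $\tau:=(2L+3)s$, so that $Qs=3(M+1)\tau\le\theta$.

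\smallskip
\textbf{Step 1: Separating the roots.}
We use random ball carving \cite{LS,Bartal}. Order the remaining roots. Each root $x$ independently draws an integer $\gamma_x\ge0$ with $\Pr[\gamma_x\ge i]=(1-\varepsilon)^i$, and replaces it by $M$ if it is larger. The \emph{owner} of a root $y$ is the first $x$ with $\dd(x,y)\le(\gamma_x+1)\tau$. We keep $y$ if its owner satisfies $\dd(x,y)\le\gamma_x\tau$.

Without the truncation at $M$, the root $y$ is lost with probability at most $\varepsilon$, because the distribution is memoryless. The truncation matters with probability at most $2^\Lambda(1-\varepsilon)^M\le\varepsilon$. So $y$ is kept with probability at least $1-2\varepsilon$. Kept roots with different owners are at distance greater than $\tau$.

\smallskip
\textbf{Step 2: Making room for the meshes.}
For $i\in[L+1]$, consider the components of the union of the sets $B(y,is)$ over all kept roots $y$. Let $\Ucal_i$ consist of the inclusion-maximal fills of these components. Each component involves roots of a single owner $x$, so it lies in $B(x,(M+1)\tau)$. By Lemma~\ref{lem:metric}, every member of $\Ucal_i$ therefore lies in a filled ball of radius $Qs$. By (F1), the members of $\Ucal_i$ are disjoint. By (F2), for $i\le L$ and $X\in\Ucal_i$, the set $\fl(N(X,s))$ lies in a member of $\Ucal_{i+1}$.

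For each member of $\Ucal_{i+1}$, call \emph{heavy} one member of $\Ucal_i$ inside it that has the most kept roots. Whenever the member of $\Ucal_i$ containing a root $y$ is not heavy, the member of $\Ucal_{i+1}$ containing $y$ has at least twice as many roots. This happens for at most $\Lambda=\varepsilon L$ values of $i$.

Let $U\in\Ucal_{L+1}$. If $j\ge2$, then $U$ has diameter at most $Qs=s_{j-1}$, so it lies in one cluster of level $j-1$. In any case, its roots have a common slot. Independently for each $U$, choose $i\in[L]$ and one of the $Q$ slots of level $j$ within this common slot, both uniformly at random. The heavy members of $\Ucal_i$ inside $U$ become clusters of level $j$ with the chosen slot. All roots outside these clusters are discarded. The territories are disjoint. A kept root survives and receives a prescribed one of its $Q$ possible slots with probability at least $(1-\varepsilon)/Q$.

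\smallskip
\textbf{Step 3: Counting.}
We fix the outcome of Step 1 before performing Step 2. In either step, the fates of roots that are pairwise more than $Qs$ apart depend on disjoint sets of independent choices. Since $Y_\alpha$ is spread, its roots can be split greedily into at most
\[
\Delta:=1+2Qs/\lambda=1+2n_j/n^*\le3n_j/n^*
\]
families of such roots. For each color and each slot, the expected number of surviving roots is at least $n_j$ in both steps. By Proposition~\ref{prop:janson}, it falls short by a factor $1-\varepsilon$ with probability at most $\exp(-\varepsilon^2n^*/6)<2^{-\Lambda}$. There are at most $2^\Lambda$ pairs of a color and a slot. So in each step some outcome is good for all pairs. As $(1-2\varepsilon)(1-\varepsilon)^3\ge1-5\varepsilon$, we obtain \eqref{eq:count}.

\smallskip
\textbf{Step 4: The leaves.}
For each color and each slot of level $h$, keep exactly $n_h$ roots and give them the $n_h$ values of the slot. With $s:=s_{h+1}$, the leaf of a root $y$ is $\fl(B(y,s))$. By Lemma~\ref{lem:metric} and (F2), its territory lies in a filled ball of radius $4s$. Roots are at distance at least $\lambda>8s$ from each other, so these territories are disjoint. If $h\ge1$, the territory lies in $B(y,s_h)$ and hence in the cluster of level $h$ that contains $y$. Finally, discard all clusters that contain no leaf.
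\end{proof}

Lemmas~\ref{lem:hierarchy}, \ref{lem:spread}, and \ref{lem:random} together give the following.

\begin{corollary}\label{cor:dichotomy}
If $S$ is tame, then either outcome ii) of Lemma~\ref{lem:spread} holds, or $S$ has an anchored model of the $(t\times t)$-grid in which every branch set contains, for every color $\alpha$, a vertex of $V_\alpha$ together with its neighbors.
\end{corollary}

\section{Coarsening the decomposition}\label{sec:coarsen}

Let $\delta$, $\chi$, and $W$ be as in Theorem~\ref{thm:coarsen}, and let $S_0$ be the component of the skeleton that contains $\widehat W$. Put $\omega:=c_0(r+b+(g+\ell)\theta)$ for a large constant $c_0$. Since $\theta=\Ocal((g+1)^2t^2\varphi)$, Lemma~\ref{lem:flat} gives a flat subwall $W_0$ of $\widehat W$ of order $\omega$.

We shrink $S_0$ step by step. At all times the current graph $S$ is connected, and each of its cells retains all its edges. The cells of the final graph will be the simple cells of $\delta'$.

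\subsection{Holes and excisions}

The edges of $S_0$ outside $S$ are \emph{dead}. A \emph{gap} is a corner of $S$ that contains a dead edge. Gaps occur only at nodes. A \emph{hole} is a face of $S$ that has a gap. All other faces of $S$ are faces of $S_0$.

The \emph{radial graph} of $S_0$ has the vertices and the faces of $S_0$ as its vertices, and it has one edge for each corner of $S_0$. Let $R_S$ be its subgraph formed by the corners that are incident with a dead edge. The \emph{rim} of a hole is the closed walk in $R_S$ that follows the hole and uses, in each gap, the first and the last corner of $S_0$. It alternates between nodes and faces of $S_0$.

We track two quantities. The first is
\[
\nu(S):=\eg(S)+\text{the number of holes}.
\]
For the second, partition the holes into \emph{groups}. The \emph{weight} of a group is the largest distance in $R_S$ between two vertices on its rims. Let $\Psi(S)$ be the least total weight of such a partition.

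Let $X\subseteq V(S)$ be connected and contain all neighbors of each of its nodes. To \emph{excise} $X$ is to replace $S$ by the big component $S'$ of $S-X$. All of $S-S'$ lies in one component of $\Sigma_S\setminus S'$, which we call the \emph{crater}. We write $N[z,\rho]$ for $N(z,\rho)$ together with the cells adjacent to its nodes. This set can be excised, and it has span at most $2\rho+2$.

\begin{lemma}\label{lem:excise}
Let $X$ have span at most $\rho$ and meet $i$ holes. Then $\Psi(S')\le\Psi(S)+\Ocal(\rho+1)$ and $\nu(S')\le\nu(S)+1-i$. If the crater is not a disk, then the second inequality is strict and $\eg(S')<\eg(S)$.
\end{lemma}
\begin{proof}
Let the crater have Euler genus $g'$ and $q$ boundary walks. Euler's formula gives $\eg(S')=\eg(S)-g'-2(q-1)$. At least $i$ holes disappear and $q$ holes appear. Hence $\nu(S')\le\nu(S)+1-i-(g'+q-1)$, and $g'+q-1\ge1$ unless the crater is a disk.

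Say that a vertex of the radial graph \emph{belongs} to a face $f$ of $S$ if it equals $f$, or if $f$ is a hole and it lies on the rim of $f$. If $v\in X$ lies on $f$, then an edge of $R_{S'}$ joins $v$ to a vertex belonging to $f$. A new hole runs along faces of $S$ that meet $X$. So every vertex on its rim is at distance at most one from a vertex that belongs to such a face.

Merge the new holes and all groups with a hole meeting $X$ into one group. Following at most $\rho$ steps in $X$, we can connect any two vertices on its rims by $\Ocal(\rho+1)$ edges of $R_{S'}$ and some jumps, each between two rim vertices of one of the merged groups. After shortcutting, each group is used for at most one jump. So the weight of the new group exceeds the sum of the old weights by $\Ocal(\rho+1)$.
\end{proof}

We call $S$ \emph{clean} if it is tame and no node has two gaps. To \emph{clean} a graph $S$ without vortices, we apply the following rules for as long as possible.
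\begin{enumerate}[label=(C\arabic*)]
\item Suppose that a node $u$ has two gaps on the same hole, and that the closed curve through the hole and these gaps separates $\Sigma_S$. The current subwall is $2$-connected, so it lies on one side. Delete everything on the other side except $u$. The rim of the hole is replaced by a part of itself, so neither $\nu$ nor $\Psi$ increases.
\item If a node $u$ has two gaps and (C1) does not apply to them, excise $N[u,0]$. Either this set meets two holes, or it meets a hole and the crater contains a non-separating curve. In both cases $\nu$ decreases.
\item If tameness fails at $z$, excise $N[z,\theta]$. The crater contains a non-separating curve, so $\eg$ decreases and $\nu$ does not increase.
\end{enumerate}

\subsection{Turning holes into vortices}

\begin{lemma}\label{lem:vortices}
Let $S\ne S_0$ be clean. Suppose that, in every component of $\Sigma\setminus S$ that contains dead edges, the cells of $S_0-S$ hold at least four vertices of $G$ altogether. Then $\delta$ has a coarsening whose simple cells are the cells of $S$, with breadth at most $\nu(S)$ and depth $\Ocal((g+1)(\Psi(S)+1+bp))$.
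\end{lemma}
\begin{proof}
Let $\Phi$ be a component of $\Sigma\setminus S$ that contains dead edges. Since $S$ is connected, $\Phi$ has at most $g+1$ boundary walks. Beside each hole among them, draw a thin disk that avoids the cells of $S$ and touches the nodes of the gaps in their order. No node is touched twice, since $S$ is clean. Join these disks by bands in $\Phi$ to form a single disk. Let it hold the graphs of all cells of $S_0-S$ that lie in $\Phi$.

If this disk has fewer than four nodes, turn further vertices in it into nodes until it has four. Its depth is then at most two. The parts of $G$ that belong to other components of the skeleton are put into the interior of any one new vortex. This defines a coarsening of the stated breadth.

Let $I$ be a segment of the vortex drawn in $\Phi$. We separate $I$ from the other nodes of this vortex, using chains over $\mathbb Z_2$. The faces of the radial graph in $\Sigma_{S_0}$ correspond to the edges of $S_0$. For $E\subseteq E(S_0)$, the boundary $\partial E$ is the set of corners that have exactly one of their two edges in $E$.

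Let $P$ consist of the two rim edges at each node of $I$. The nodes of $I$ are consecutive on each rim, so $P$ is a sum of at most $g+1$ walks along rims. Fix a base vertex on each rim, and join it to every vertex $x$ of that rim by a path $P_x$ in $R_S$ of length at most $\Psi(S)$. For an edge $xy$ of $P$, let $O_{xy}$ be the cycle $P_x+xy+P_y$. Then $P+\sum O_{xy}$ is a sum of at most $2g+2$ paths $P_x$. The space $H_1(\Sigma_{S_0};\mathbb Z_2)$ has dimension at most $g$, so $\sum O_{xy}$ is homologous to a sum of at most $g$ of its terms. Hence
\[
P+Z=\partial E
\]
for some $E\subseteq E(S_0)$ and some $Z\subseteq E(R_S)$ that is a sum of $\Ocal(g+1)$ paths of length at most $\Psi(S)+1$.

We have $\partial E\subseteq E(R_S)$, and every vertex of $S$ has at most one gap. So at each vertex of $S$, either all edges of $S$ are in $E$ or none is. As $S$ is connected, we may complement $E$ if necessary and assume that $E$ contains no edge of $S$. Now consider a vertex $v$ of $S_0$ that is not on $Z$.
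\begin{itemize}
\item If $v\in I$, then all dead edges at $v$ are in $E$.
\item If $v\in V(S)\setminus I$, then none of them is.
\item If $v\notin V(S)$, then either all edges at $v$ are in $E$ or none is.
\end{itemize}

Delete from $G$ the nodes on $Z$ and the nodes of the simple cells on $Z$. A vortex $c$ of $\delta$ has degree $\Ocal(g+1)$ in $Z$. So its nodes $u$ with $uc\in E$ form $\Ocal(g+1)$ segments. By Menger's theorem, each of these segments can be separated in $\sigma(c)$ from the other nodes of $c$ by at most $p$ vertices. Delete these vertices as well.

In total we have deleted $\Ocal((g+1)(\Psi(S)+1+bp))$ vertices. Consider a remaining path in the new vortex. For any two consecutive nodes of $\delta$ on it, the dead edges at both are in $E$, or the dead edges at both are outside $E$. So the path cannot lead from $I$ to another node of $S$.
\end{proof}

\subsection{Proving the local structure theorem}

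\begin{proof}[Proof of Theorem~\ref{thm:coarsen}]
Start with $S=S_0$. Excise one set $N[z,8]$, so that $S\neq S_0$ from now on. Then excise each remaining vortex as a single vertex. We continue in rounds.

In each round, we clean $S$ and apply Corollary~\ref{cor:dichotomy} to the colors that occur on cells of $S$, where $V_\alpha$ is the set of cells of color $\alpha$. If we obtain a model, we stop. Otherwise we obtain a set $\Rcal$ of colors and filled balls $F(z_i,\rho_i)$ that cover them. We excise the components of $\bigcup_iN[z_i,\rho_i]$ one after another. Each excision either removes another component entirely or preserves it, together with the faces that witness its span. The spans sum to at most $\sum_i(2\rho_i+3)=\Ocal(\theta|\Rcal|)$. Afterwards $S$ avoids all the filled balls, so no color of $\Rcal$ is left.

The sets $\Rcal$ of different rounds are disjoint. So there are at most $b+6\ell n$ excisions outside the cleaning steps, and their spans sum to $\Ocal(\ell\theta)$. By Lemma~\ref{lem:excise},
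\[
\nu(S)\le g+b+6\ell n
\]
at all times, and (C2) is applied at most $g+b+6\ell n$ times. Rule (C3) is applied at most $g$ times. Therefore the sum of $\rho+1$ over all excisions, where $\rho$ denotes the span, is $\Ocal(b+(g+\ell)\theta)$. This bounds $\Psi(S)$. By Lemma~\ref{lem:span}, it also bounds the loss in the order of the wall. These estimates hold for every initial part of the process. If $c_0$ is large enough, $S$ thus always contains a subwall of $W_0$ of order at least $0.9\,\omega$, as we assumed. Every round but the last removes a color, so the process ends with a model.

Every component of $\Sigma\setminus S$ with dead edges contains an excised vortex or an excised set $N[z,\rho]$ with $\rho\ge8$. This is because (C1) and (C2) only enlarge such components. So Lemma~\ref{lem:vortices} applies, and it gives a coarsening $\delta'$ with the stated breadth and depth. An $(r+t)$-subwall of $\widehat W$ in $S$ corresponds to a subwall $W'$ of $W$ that is grounded in $\delta'$.

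We lift the model to $G$. Replace each branch set $\mu$ by its nodes together with, for each cell $c\in\mu$, those components of $\sigma(c)-\tilde c$ that have a neighbor among these nodes. Since $\delta$ is linked, this is a model of the grid in the union of the simple cells of $\delta'$. If $\mu$ contains a cell $c$ and all its nodes, then the lifted set contains all of $\sigma(c)$. So the lifted model represents $\chi$ in $\delta'$.

Finally, let $(A,B)\in\Tcal_{W'}\subseteq\Tcal_W$ have order less than $t$. Let $Z$ consist of the nodes of $S$ in $A\cap B$ and the cells of $S$ that hold a non-node vertex of $A\cap B$. Let $K$ be the big component of $S-Z$. Since $\delta$ is linked, all nodes of $K$ lie in one component of $G-(A\cap B)$. They meet at least $t$ rows of $W$, and one of these rows lies in $B\setminus A$. So all nodes of $K$ lie in $B\setminus A$. As the model is anchored, every branch set meets $B\setminus A$. Hence it is controlled by $\Tcal_{W'}$.
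\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:lst}, asking for a subwall of the order that Theorem~\ref{thm:coarsen} requires when $g,b\le k^2/2$. In the second outcome, $K_k$ does not embed in $\Sigma$, so $g\le k^2/2$ (see \cite{MT}). Make the decomposition linked by Observation~\ref{obs:linked}, color its simple cells by $\iota$, and apply Theorem~\ref{thm:coarsen}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our indices are defined through edge labels, which the framework of \cite{PPTW} allows. We use three known facts.
\begin{itemize}
\item[(K1)] A vortex of depth at most $p$ has a path decomposition $(X_1,\dots,X_m)$ with $v_i\in X_i$ and $|X_i\cap X_{i+1}|\le p$, where $v_1,\dots,v_m$ are its nodes in order \cite{RS9}.
\item[(K2)] A connected planar graph of radius $\rho$ has treewidth at most $3\rho+1$ \cite{RS3}.
\item[(K3)] If a set $X$ in a square grid has $q^4$ vertices at distance at least $q$ from the boundary, then the grid has a model of the $(q\times q)$-grid in which every branch set meets $X$ \cite{DFHT}.
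\end{itemize}

\begin{lemma}\label{lem:bag}
Let $q$ be large in terms of $z$ and $p$, and let $G$ have a decomposition in the sphere of breadth at most $z$ and depth at most $p$. Suppose that $G$ has a model of the $(q\times q)$-grid in which every branch set meets a vortex. Then there is a set $Z$ of at most $2p+1$ vertices such that some component of $G-Z$ has at least $q$ vertices, all of them non-node vertices of a vortex.
\end{lemma}
\begin{proof}
Replace each simple cell by a clique on its nodes. The model survives. Among the vertices that lie in no vortex, delete those outside the model and contract the others into neighbors in their branch sets. Apart from the vortices, we are left with a plane graph all of whose vertices lie on vortex boundaries. Add a cycle along each boundary. With one more vertex in each disk, every component has radius at most $3z$. So by (K2) this plane graph has a tree-decomposition with bags of size $\Ocal(z)$.

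For each vortex take the path decomposition of (K1), and put $Z_i:=\{v_i\}\cup(X_i\cap(X_{i-1}\cup X_{i+1}))$. Add $Z_i$ to every bag that contained $v_i$, and attach $X_i$ as a leaf bag to one of these. This is a tree-decomposition of the whole graph. Its bags other than the $X_i$ have size bounded in terms of $z$ and $p$.

The crosses of the model, each the union of a row and a column, pairwise intersect. So some bag meets all of them. This bag has at least $q$ vertices, so it is some $X_i$. A cross that avoids $Z_i$ then lies in $X_i\setminus Z_i$. Take $Z:=Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\,i)]
Both of our graphs are planar. So the second outcome of Theorem~\ref{thm:main} holds, and $\Sigma$ is the sphere. We take $r$ large in terms of $a,z,p,t,\ell$, and then take the grids much larger still. Deleting $s$ vertices from a large grid leaves one \emph{giant} component and at most $s^2$ other vertices.

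\smallskip
\textbf{Depth.}
Place two grids $G_1$ and $G_2$ side by side. Join $m:=(\ell-4)(n-1)$ rows of $G_1$ to rows of $G_2$ by a matching. Label the matching edges with $1,\dots,\ell-4$, using each label $n-1$ times. If a subgraph contains a matching edge, its index is its least label. Otherwise its index is one of four further values, which records the grids in which it has edges.

No simple cell contains a matching edge, because representing its index would take $n$ edges with the same label. So the model lies in one grid, say $G_1$. It follows that no simple cell has an edge of $G_2$. Thus all edges of $G_2-A$ lie in vortices, and Lemma~\ref{lem:bag} applies to $G-A$ with a large $q$. It gives a set $Z$ and a large component of $G-A-Z$ that is disjoint from $W'$. Some row of $W'$ lies in another large component. But if $|A\cup Z|<m$, then the giant components of the two grids are still joined, and only one component is large. Hence $a+2p+1\ge m$.

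\smallskip
\textbf{Breadth.}
In a single grid $G$, choose $(\ell-1)(n-1)$ \emph{special} edges far from each other and from the boundary. Label them with $1,\dots,\ell-1$, using each label $n-1$ times. The index of a subgraph is its least label, or $\ell$ if it has none. As before, no simple cell contains a special edge.

The conclusion of Lemma~\ref{lem:bag} cannot hold in $G-A$ for large $q$, since the giant component of $G-A-Z$ contains a row of $W'$. By (K3), the number of vortex vertices far from the boundary is therefore bounded in terms of $a,z,p$. Next, consider a non-node vertex of a simple cell $c$. Its component in $G-A-\tilde c$ lies in $\sigma(c)$. It is not the giant component, because that one contains a cycle of the grounded wall $W'$. A small component away from the boundary has at least four neighbors. So the vertex is close to $A$ or to the boundary.

Consequently, each special edge is surrounded by three consecutive large concentric squares $C^-,C,C^+$ whose vertices are all nodes and lie in no vortex. We can choose them so that the disks bounded by the squares $C^+$ are disjoint. All but at most $a$ special edges have no vertex of $A$ in their disk, and these edges lie in vortices. We claim that they lie in distinct vortices.

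Replace each simple cell by a clique on its nodes, and each vortex by a star on its nodes. In this plane graph, $C$ separates $C^-$ from $C^+$, since the three squares and the edges between them form a subdivision of a $3$-connected graph. The star of the vortex that holds the special edge inside $C^-$ is joined to $C^-$ by a path avoiding $C$. If this vortex also held another of our special edges, then the star would be joined to $C^+$ by a path avoiding $C$, through the giant component of $G-A$. This is impossible. Hence $z\ge(\ell-1)(n-1)-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\,ii)]
Let $N\ge32$ be a power of two, and let $u:=\lfloor n/100\rfloor$. The \emph{position} $(x,y)$ of an edge of the $(N\times N)$-grid is its lower or left end. Replace each grid edge by a path that has one edge of \emph{type} $(s,i)$ for each $s\in\{32,64,\dots,N\}$ and each $i\in[2]$. These edges inherit the position, and each of them forms a cell. An edge of type $(s,1)$ lies in the \emph{strip} $\lfloor16x/s\rfloor$ and in the \emph{band} $\lfloor y/u\rfloor$. Its color records its type, its strip modulo $17$, and its band modulo $\lfloor s/u\rfloor+2$. For type $(s,2)$, exchange $x$ and $y$.

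This uses at most $68(N/u+\log N)$ colors. So for $\ell\ge c\log t$ we can take $N=\Omega(\ell t^2)$, and the graph has a grounded wall of order $N/2$.

Suppose that a model represents the coloring in some coarsening. Let $K$ be the component of the union of the simple cells that contains the model. Call $K$ \emph{$s$-confined} if the positions of its edges lie in an $s\times s$ box. It is $N$-confined. We show that, if it is $s$-confined for a power of two $s\ge32$, then it is $(s/2)$-confined. Note that inside the box, the color of an edge of type $(s,1)$ determines its strip and its band.

Suppose that $K$ has edges of type $(s,1)$ in three different strips. In each of these strips, take the color of the highest such edge. Every branch set contains an edge of each of the three colors. From each of these $3n$ edges, draw a curve upwards between the columns $x$ and $x+1$, crossing each subdivided grid edge at its edge of type $(s,1)$. Once above its band, the curve no longer meets $K$. So it crosses $K$ at most $u$ times. Above the grid, join the curves of each strip to a new vertex. All curves can be drawn without crossing each other.

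Together with a tree in each branch set, the curves give a drawing of $K_{3,n}$ with at most $3nu\le0.03\,n^2$ crossings. But the crossing number of $K_{3,n}$ is $\lfloor n/2\rfloor\lfloor(n-1)/2\rfloor$ \cite{Zar}, which is larger.

So the edges of type $(s,1)$ in $K$ lie in at most two strips. Since $K$ is connected, the $x$-coordinates of its positions lie in an interval of at most $s/8+2\le s/2$ values. The same holds for the $y$-coordinates. By induction, $K$ is $16$-confined. It then has at most $17^2$ vertices of degree at least three, whereas the model needs $(t-2)^2>17^2$ of them.
\end{proof}

\section{Remarks and extensions}

Section~8 of \cite{PPTW} refines the notion of representation from the introduction of that paper in three ways. First, the index determines the graph induced on the boundary. Second, cells are distinguished by their orientation. Each of these multiplies the number of colors by at most a constant, so our upper and lower bounds carry over. Third, the model must avoid even the nodes of the vortices. We can ensure this at the cost of another factor $\ell$.

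\begin{proposition}
In Theorem~\ref{thm:coarsen}, the model can be chosen vertex-disjoint from all vortices of $\delta'$, provided that $\ell t^2\varphi$ is replaced by $\ell t^2\varphi+\ell(b+g+\ell t^2)$ in the bounds on the depth and on the wall. The bound on the breadth is unchanged.
\end{proposition}
\begin{proof}
We modify each round. Let $S$ be the clean graph at its start. Consider the set of all vertices on holes of $S$, together with the cells adjacent to them. Excise its components one after another, and clean again to obtain $S'$. Each of these excisions meets a hole, so $\nu$ does not increase. Their spans sum to $\Ocal(\nu(S))$.

Apply Corollary~\ref{cor:dichotomy} to $S'$, using all colors that occur in $S$. Some classes may be empty, in which case they are covered by no balls at all. If we obtain a model, we output the coarsening that Lemma~\ref{lem:vortices} gives for $S$. The model avoids all nodes that have a gap in $S$, so its lift avoids the vortices. Otherwise we excise the cover from $S'$ and continue as before. There are at most $\ell+1$ rounds, so the total span grows by $\Ocal(\ell(b+g+\ell t^2))$. We increase $\omega$ accordingly.
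\end{proof}

Theorem~\ref{thm:main} therefore also holds for this stricter notion, with the same apex set and breadth, and with depth $\poly(k)\cdot(\ell t^2\varphi+\ell^2t^2)$ and a wall of order $\poly(k)\cdot(r+\ell t^2\varphi+\ell^2t^2)$. The lower bounds of Theorem~\ref{thm:lower} apply to it as well.

\end{document}
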